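\documentclass[11pt]{article}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\bs}{\boldsymbol}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\LX}{\mathcal{X}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\hcap}{\mathrm{hcap}}

\begin{document}

\title{Multiple SLEs as a Doob transform of Dyson Brownian motion:\\ a short proof of the transition density formula}
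\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
Huang, Wu and Yang expressed the transition density of the driving function of multichordal $\SLE_\kappa$, $\kappa\in(0,4]$, through that of Dyson Brownian motion and a Green's function. We give a one-page proof of their theorem. The sum of the BPZ equations says that the reciprocal of the Green's function is harmonic for Dyson Brownian motion, and one application of Girsanov's theorem then gives the formula. We also derive the SDE for the driving function from the law of a single curve, without multi-time local martingales.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns an identity of Huang, Wu and Yang~\cite{HWY} between multiple Schramm-Loewner evolution (SLE) and Dyson Brownian motion. Multiple SLEs were introduced in~\cite{BBK05, Dub07, KL07} as models for several interfaces in a critical planar system. Cardy~\cite{Car03} first related them to Dyson's process, and Loewner chains driven by that process are studied in~\cite{HL21, KK21}.

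We work in the upper half-plane $\HH$, with marked points in the chamber
\[
\LX_{2n}=\{\bs{x}\in\mathbb{R}^{2n}: x_1<\cdots<x_{2n}\}.
\]
A link pattern is a non-crossing partition of $\{1,\ldots,2n\}$ into pairs, and $\LP_n$ is the set of link patterns.

\begin{definition}[Multichordal SLE]\label{def::SLE}
Let $\kappa\in(0,4]$, $\alpha\in\LP_n$ and $\bs{x}\in\LX_{2n}$. Consider $n$ random disjoint simple chords of $\HH$, one joining $x_k$ to $x_l$ for each $\{k,l\}\in\alpha$. They form a multichordal $\SLE_\kappa$ if each chord, given the others, is a chordal $\SLE_\kappa$ in the component of their complement that contains it.
\end{definition}

Exactly one law has this resampling property~\cite[Theorem~1.2]{BPW21}, and we denote it by $\mathbb{Q}_\alpha(\bs{x})$. We reprove two results of~\cite{HWY}.
\begin{itemize}
\item Theorem~\ref{thm::main} is the main theorem of that paper. It gives the transition density of the diffusion~\eqref{eqn::SDE} below. Our proof is entirely contained in Section~\ref{sec::main}.
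\item Proposition~\ref{prop::driving} identifies this diffusion with the driving function under $\mathbb{Q}_\alpha(\bs{x})$. We do not use it to prove the theorem. It is included so that the geometric meaning of the theorem is also obtained without the constructions of~\cite{HWY}.
\end{itemize}

\subsection{The transition density}

Let $\LZ_\alpha$ be the pure partition function of $\alpha$, recalled in Section~\ref{subsec::pre}. We compare the diffusion
\begin{equation}\label{eqn::SDE}
\ud X^j_t=\sqrt{\kappa}\,\ud B^j_t+\kappa(\partial_j\log\LZ_\alpha)(\bs{X}_t)\,\ud t+\sum_{k\neq j}\frac{2\,\ud t}{X^j_t-X^k_t},\qquad 1\le j\le 2n,
\end{equation}
with Dyson Brownian motion of parameter $\beta=8/\kappa$,
\begin{equation}\label{eqn::Dyson}
\ud Y^j_t=\sqrt{\kappa}\,\ud B^j_t+\sum_{k\neq j}\frac{4\,\ud t}{Y^j_t-Y^k_t},\qquad 1\le j\le 2n.
\end{equation}
Here $\bs{B}$ is a standard Brownian motion in $\mathbb{R}^{2n}$. The process $\bs{X}$ is killed at the first time $T$ at which two coordinates collide, so its transition density at time $t$ is the density of $\bs{X}_t$ on $\{T>t\}$. The Green's function of~\cite{HWY} is
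\begin{equation}\label{eqn::Green}
G_\alpha=\frac{\LZ_{2n}}{\LZ_\alpha},\qquad\text{where }\LZ_{2n}(\bs{x})=\prod_{j<k}(x_k-x_j)^{2/\kappa}.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.2]{HWY}}]\label{thm::main}
Let $\kappa\in(0,4]$, $n\ge1$ and $\alpha\in\LP_n$. The transition densities $\mathsf{Q}_\alpha$ of~\eqref{eqn::SDE} and $\mathsf{Q}_{2n}$ of~\eqref{eqn::Dyson} satisfy
\begin{equation}\label{eqn::main}
\mathsf{Q}_\alpha(t;\bs{x},\bs{y})=\mathsf{Q}_{2n}(t;\bs{x},\bs{y})\,\frac{G_\alpha(\bs{x})}{G_\alpha(\bs{y})},\qquad t\ge0,\quad \bs{x},\bs{y}\in\LX_{2n}.
\end{equation}
\end{theorem}

For $t>0$ we mean the continuous versions of the densities. For $t=0$ both sides are the unit mass at $\bs{x}$.

The proof in~\cite{HWY} compares measures on curves. It builds a $2n$-parameter local martingale for independent SLEs from derivatives of conformal maps and a Schwarzian term, which is identified with a mass of Brownian loops. Two tilted measures are then identified with multichordal SLE and half-watermelon SLE. After a time change, one Radon-Nikodym derivative is divided by the other, and all the conformal factors cancel. We show directly that the surviving ratio is a local martingale for~\eqref{eqn::Dyson}, so that none of these objects is needed.

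\subsection{The driving function}

Explore each chord from both ends, in such a way that each of the $2n$ tips adds half-plane capacity to the explored set at unit rate. This is the common-time parameter, and the driving function is the vector of images of the tips under the mapping-out function. Section~\ref{subsec::common} gives the precise definitions.

\begin{proposition}[{see~\cite[Lemma~3.5]{HWY}}]\label{prop::driving}
Let $\kappa\in(0,4]$, $n\ge 1$, $\alpha\in\LP_n$ and $\bs{x}\in\LX_{2n}$. Under $\mathbb{Q}_\alpha(\bs{x})$, the driving function in common-time parameter solves~\eqref{eqn::SDE} up to its collision time.
\end{proposition}

We prove this in Section~\ref{sec::driving} by letting the tips advance in turn. The generator of~\eqref{eqn::SDE} then appears as the sum of the $2n$ one-curve generators, and no change of measure is involved.

\medbreak
The ideas we use have the following sources. Changing a diffusion by a positive harmonic function is Doob's $h$-transform~\cite{Doo57}. Cardy~\cite{Car04} observed that the sum of the BPZ operators is conjugate to a Calogero-Sutherland Hamiltonian, and the chordal version is in~\cite{Zha25}. The conjugation between such Hamiltonians and Dyson's generator is classical~\cite[Chapter~11]{For10}. Lemma~\ref{lem::harmonic} amounts to composing these two conjugations; our point is that it suffices for Theorem~\ref{thm::main}. The system~\eqref{eqn::SDE} goes back to~\cite{BBK05, Gra07}. Growing slits in turn is the ``bang-bang'' method of Roth and Schlei{\ss}inger~\cite{RS17}, and related schemes for SLE appear in~\cite{Dub07}, \cite[Section~3.10.2]{Sch15} and~\cite{HL21}. The multi-time martingales of~\cite{HWY} also give the density of the curves with respect to independent SLEs, which we do not recover. See~\cite{CHW26} for a further application of that framework.

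\section{Proof of Theorem~\ref{thm::main}}
\label{sec::main}

\subsection{Preliminaries}
\label{subsec::pre}

\paragraph*{Pure partition functions.}
Put $\mathfrak{b}=(6-\kappa)/(2\kappa)>0$. Of the properties that define $\LZ_\alpha$ (see~\cite[Theorem~1.1]{PW19}), we use only the following. It is smooth on $\LX_{2n}$, it solves the BPZ equations
\begin{equation}\label{eqn::BPZ}
\frac{\kappa}{2}\partial_j^2\LZ_\alpha+\sum_{k\neq j}\left(\frac{2\,\partial_k\LZ_\alpha}{x_k-x_j}-\frac{2\mathfrak{b}\,\LZ_\alpha}{(x_k-x_j)^2}\right)=0,\qquad 1\le j\le 2n,
\end{equation}
and it satisfies
\begin{equation}\label{eqn::bound}
0<\LZ_\alpha(\bs{x})\le\prod_{\{k,l\}\in\alpha}|x_k-x_l|^{-2\mathfrak{b}}.
\end{equation}

\paragraph*{Dyson Brownian motion.}
For $\beta\ge1$, the solution of~\eqref{eqn::Dyson} exists and stays in $\LX_{2n}$ for all time~\cite[Lemma~4.3.3]{AGZ10}. Its transition density is continuous for $t>0$, see~\cite{Ros98}.

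\subsection{Harmonicity and change of measure}

Define a vector field $\bs{v}$ on $\LX_{2n}$ by $v_j(\bs{x})=\sum_{k\neq j}(x_j-x_k)^{-1}$, and put $h=1/G_\alpha=\LZ_\alpha/\LZ_{2n}$. The drift of~\eqref{eqn::Dyson} is $4\bs{v}$. Since $\kappa\nabla\log\LZ_{2n}=2\bs{v}$, the drift of~\eqref{eqn::SDE} is
\begin{equation}\label{eqn::drift}
2\bs{v}+\kappa\nabla\log\LZ_\alpha=4\bs{v}+\kappa\nabla\log h.
\end{equation}

\begin{lemma}\label{lem::harmonic}
The function $h$ is harmonic for Dyson Brownian motion: $\frac{\kappa}{2}\Delta h+4\bs{v}\cdot\nabla h=0$.
\end{lemma}

\begin{proof}
Let $V=\sum_j\sum_{k\neq j}(x_j-x_k)^{-2}$. Then $\operatorname{div}\bs{v}=-V$. Also $|\bs{v}|^2=V$, because the cross terms cancel in threes:
\[
\frac{1}{(a-b)(a-c)}+\frac{1}{(b-a)(b-c)}+\frac{1}{(c-a)(c-b)}=0.
\]
The sum over $j$ of the equations~\eqref{eqn::BPZ} is $\frac{\kappa}{2}\Delta\LZ_\alpha+2\bs{v}\cdot\nabla\LZ_\alpha-2\mathfrak{b}V\LZ_\alpha=0$. Substituting $\LZ_\alpha=\LZ_{2n}h$ and dividing by $\LZ_{2n}$, we get
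\[
\frac{\kappa}{2}\Delta h+4\bs{v}\cdot\nabla h+\left(\frac{2}{\kappa}|\bs{v}|^2+\operatorname{div}\bs{v}+\frac{4}{\kappa}|\bs{v}|^2-2\mathfrak{b}V\right)h=0.
\]
The bracket equals $(6/\kappa-1-2\mathfrak{b})V=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
Start $\bs{X}$ and $\bs{Y}$ from $\bs{x}$ and fix $t>0$. For small $\eps>0$, let $\tau_\eps$ be the first time at which two coordinates of a path are within distance $\eps$. By~\eqref{eqn::Green} and~\eqref{eqn::bound}, $h$ is bounded on the set where all gaps are at least $\eps$. Hence, by Lemma~\ref{lem::harmonic} and It\^o's formula, $M_s=h(\bs{Y}_{s\wedge\tau_\eps})/h(\bs{x})$ is a bounded positive martingale, with
\[
\ud M_s=\sqrt{\kappa}\,M_s\,\nabla\log h(\bs{Y}_s)\cdot\ud\bs{B}_s\qquad\text{for }s<\tau_\eps.
\]
By Girsanov's theorem, weighting by $M_t$ adds $\kappa\nabla\log h$ to the drift of $\bs{Y}$ up to time $t\wedge\tau_\eps$. By~\eqref{eqn::drift}, the weighted process solves~\eqref{eqn::SDE} up to that time. The coefficients of~\eqref{eqn::SDE} are locally Lipschitz on $\LX_{2n}$, so its solution is unique in law. Thus the stopped weighted process has the law of $\bs{X}$ stopped at $t\wedge\tau_\eps$. In particular $\bs{X}$ does not escape to infinity before $\tau_\eps$, and for every measurable $f\ge0$,
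\begin{equation}\label{eqn::stopped}
\E\left[f(\bs{X}_t)\,\one_{\{\tau_\eps(\bs{X})>t\}}\right]=\E\left[f(\bs{Y}_t)\,\frac{h(\bs{Y}_t)}{h(\bs{x})}\,\one_{\{\tau_\eps(\bs{Y})>t\}}\right].
\end{equation}
As $\eps\downarrow0$, we have $\tau_\eps(\bs{X})\uparrow T$ and $\tau_\eps(\bs{Y})\uparrow\infty$. Monotone convergence gives
\[
\E\left[f(\bs{X}_t)\,\one_{\{T>t\}}\right]=\int_{\LX_{2n}}f(\bs{y})\,\mathsf{Q}_{2n}(t;\bs{x},\bs{y})\,\frac{G_\alpha(\bs{x})}{G_\alpha(\bs{y})}\,\ud\bs{y}.
\]
So $\bs{X}$ has a continuous transition density, and it is given by~\eqref{eqn::main}.
\end{proof}

\begin{remark}
In~\eqref{eqn::stopped}, $f$ may be any non-negative functional of the path on $[0,t]$. This gives the Radon-Nikodym derivative $G_\alpha(\bs{x})/G_\alpha(\bs{Y}_t)$ on path space, which~\cite{HWY} uses to study large times. One may also replace $\tau_\eps$ by exit times from compact sets that exhaust $\LX_{2n}$, and $T$ by their limit. The proof then applies to every $\kappa\in(0,8]$ and every smooth positive solution of the summed BPZ equation. For example, $\sum_\alpha\LZ_\alpha$ at $\kappa=4$ gives the transition density for level lines of the Gaussian free field in~\cite[Proposition~4.1]{HWY}.
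\end{remark}

\section{Proof of Proposition~\ref{prop::driving}}
\label{sec::driving}

\subsection{Common-time parameter and growth in turn}
\label{subsec::common}

This subsection is deterministic. Fix disjoint simple chords with link pattern $\alpha$ and put $p=2n$. We normalize capacity so that the mapping-out function of a hull $K$ is $g_K(z)=z+2\,\hcap(K)/z+o(1/|z|)$. Let $\eta^j$ be the chord at $x_j$, traced from $x_j$ and parameterized by its own capacity, with mapping-out functions $g^j_s$ and driving function $W^j$.

Let $\LD$ be the set of $\bs{s}=(s_1,\ldots,s_p)$ for which the segments $\eta^j_{[0,s_j]}$ are disjoint. It is bounded and relatively open in $[0,\infty)^p$, and it is stable under decreasing coordinates. For $\bs{s}\in\LD$, let $K_{\bs{s}}$ be the union of the segments. Factor its mapping-out function as $g_{\bs{s}}=g_{\bs{s},j}\circ g^j_{s_j}$, and set
\[
\xi_j(\bs{s})=g_{\bs{s},j}(W^j_{s_j}),\qquad a_j(\bs{s})=g_{\bs{s},j}'(W^j_{s_j})^2.
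\]
We use the following standard facts about Loewner's equation, see~\cite[Sections~4.1 and~4.6]{Law05}. The maps $\bs{\xi}:\LD\to\LX_p$ and $a_j:\LD\to(0,1]$ are continuous, and
\[
\partial_{s_k}\hcap(K_{\bs{s}})=a_k,\qquad \partial_{s_k}g_{\bs{s},j}(z)=\frac{2a_k}{g_{\bs{s},j}(z)-\xi_k}\quad\text{for }k\neq j.
\]
Differentiating in $z$ gives $\partial_{s_k}a_j=-4a_ja_k/(\xi_j-\xi_k)^2$ for $k\neq j$. So on each compact box in $\LD$, the function $a_j$ is uniformly Lipschitz in the variables other than $s_j$.

As in~\cite[Lemma~3.1]{HWY}, the common-time parameter is given by
\begin{equation}\label{eqn::common}
\dot{s}_j(t)=\frac{1}{a_j(\bs{s}(t))},\qquad s_j(0)=0,\qquad 1\le j\le p,
\end{equation}
and the driving function is $\bs{X}_t=\bs{\xi}(\bs{s}(t))$.

\begin{lemma}\label{lem::common}
Equation~\eqref{eqn::common} has a unique maximal solution $\bs{s}:[0,T)\to\LD$. We have $T<\infty$ and $\bs{s}(T-)\notin\LD$, and the smallest gap of $\bs{X}_t$ tends to zero as $t\uparrow T$.
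\end{lemma}

\begin{proof}
Existence is Peano's theorem. For uniqueness, let two solutions $\bs{s},\tilde{\bs{s}}$ agree at some time, which we shift to $0$. Let $m$ be the maximum of $|\bs{s}-\tilde{\bs{s}}|$ on a short interval $[0,\delta]$. There all speeds lie between $1$ and a constant. Fix $j$ and $t\le\delta$, say with $s_j(t)\le\tilde{s}_j(t)$, and let $\phi=\tilde{s}_j^{-1}\circ s_j$ on $[0,t]$. Then $|\phi(r)-r|\le m$, so the points $\tilde{\bs{s}}(\phi(r))$ and $\bs{s}(r)$ are at distance $O(m)$. They have the same $j$-th coordinate, so
\[
\dot{\phi}(r)=\frac{a_j(\tilde{\bs{s}}(\phi(r)))}{a_j(\bs{s}(r))}=1+O(m),\qquad\text{and thus}\qquad \tilde{s}_j(t)-s_j(t)=\tilde{s}_j(t)-\tilde{s}_j(\phi(t))=O(\delta m).
\]
Hence $m=O(\delta m)$, which forces $m=0$ for small $\delta$.

Since $\dot{s}_j\ge1$ and $\LD$ is bounded, $T$ is finite and $\bs{s}(T-)$ exists. By maximality it is not in $\LD$. So for some $\{k,l\}\in\alpha$, the unexplored arc $\gamma_t$ between the two tips shrinks to a point. Its image under $g_{\bs{s}(t)}$ joins $X^k_t$ to $X^l_t$. By the Beurling estimate~\cite[Section~3.8]{Law05}, this image has diameter at most $C(\operatorname{diam}\gamma_t\cdot\sup_{z\in\gamma_t}\operatorname{Im}z)^{1/2}$, which tends to zero.
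\end{proof}

Now let the tips take turns. Put $\theta^\eps_j(t)=p$ if $\lfloor t/\eps\rfloor\equiv j \pmod p$, and $\theta^\eps_j(t)=0$ otherwise. These functions are bounded and have mean one over each period. Therefore, if continuous functions $\psi^\eps$ converge uniformly to $\psi$ on $[0,t]$, then
\begin{equation}\label{eqn::average}
\int_0^t\theta^\eps_j(r)\psi^\eps(r)\,\ud r\longrightarrow\int_0^t\psi(r)\,\ud r\qquad\text{as }\eps\to0.
\end{equation}
Let $\bs{s}^\eps:[0,T^\eps)\to\LD$ be the maximal solution of $\dot{s}^\eps_j=\theta^\eps_j/a_j(\bs{s}^\eps)$ started from $\bs{0}$, and let $\bs{X}^\eps_t=\bs{\xi}(\bs{s}^\eps(t))$. In each turn a single tip moves and adds capacity at rate $p$, which determines $\bs{s}^\eps$ uniquely. As in Lemma~\ref{lem::common}, the smallest gap of $\bs{X}^\eps_t$ tends to zero as $t\uparrow T^\eps$.

\begin{lemma}\label{lem::turn}
As $\eps\to0$, we have $T^\eps\to T$, and $\bs{X}^\eps\to\bs{X}$ locally uniformly on $[0,T)$.
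\end{lemma}

\begin{proof}
Fix $S<T$, and choose $\delta>0$ such that the box $\prod_j[0,s_j(S)+\delta]$ lies in $\LD$. Stop $\bs{s}^\eps$ when it reaches an upper face of this box. The stopped paths are uniformly Lipschitz. By~\eqref{eqn::average}, each subsequential limit solves~\eqref{eqn::common} until it reaches an upper face. By Lemma~\ref{lem::common} it equals $\bs{s}$ until then, so it reaches no upper face by time $S$. Hence $\bs{s}^\eps\to\bs{s}$ and $\bs{X}^\eps\to\bs{X}$ uniformly on $[0,S]$, and $\liminf T^\eps\ge T$.

Suppose that $T^\eps>T+\rho$ for some $\rho>0$ along a sequence $\eps\to0$. Since $a_j\le1$, along this sequence $\liminf s^\eps_j(T+\rho)\ge s_j(S)+\rho$ for every $S<T$. Then $\bs{s}^\eps(T+\rho)\in\LD$ eventually exceeds $\bs{s}(T-)$ in every coordinate. This contradicts $\bs{s}(T-)\notin\LD$.
\end{proof}

\subsection{Summing the one-curve generators}

We need two properties of $\mathbb{Q}_\alpha(\bs{x})$. Both concern the exploration of a single curve $\eta^j$, before it reaches its endpoint.
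\begin{itemize}
\item \emph{Marginal law}~\cite[Proposition~4.10]{PW19}. The process $\bs{U}_s$ with coordinates $U^j_s=W^j_s$ and $U^k_s=g^j_s(x_k)$ for $k\neq j$ is the diffusion with generator
\[
\LA_j=\frac{\kappa}{2}\partial_j^2+\kappa(\partial_j\log\LZ_\alpha)\,\partial_j+\sum_{k\neq j}\frac{2}{x_k-x_j}\,\partial_k.
\]
\item \emph{Domain Markov property.} Given $\eta^j_{[0,s]}$, the image under $g^j_s$ of the unexplored curves has law $\mathbb{Q}_\alpha(\bs{U}_s)$. Indeed, the image has the resampling property of Definition~\ref{def::SLE}, by the conformal invariance, domain Markov property and reversibility~\cite{Zha08} of chordal SLE. That property determines its law.
\end{itemize}
Observe that $\LA=\sum_j\LA_j$ is the generator of~\eqref{eqn::SDE}.

\begin{proof}[Proof of Proposition~\ref{prop::driving}]
From their lifetimes on, set $\bs{X}$ and $\bs{X}^\eps$ equal to the extra point of the one-point compactification of $\LX_p$. Their paths are then continuous, because the smallest gap tends to zero. Compactly supported functions are extended by zero at the extra point. For $f\in C_c^\infty(\LX_p)$, put
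\[
N^\eps_t=f(\bs{X}^\eps_t)-\sum_j\int_0^t\theta^\eps_j(r)\,\LA_jf(\bs{X}^\eps_r)\,\ud r,\qquad N_t=f(\bs{X}_t)-\int_0^t\LA f(\bs{X}_r)\,\ud r.
\]
Apply the domain Markov property at the start of each turn, and the marginal law during the turn. Given the past, $\bs{X}^\eps$ evolves during a turn of tip $j$ as the diffusion with generator $p\LA_j$. Hence $N^\eps$ is a martingale. That is, for $r_1\le\cdots\le r_m\le r\le t$ and bounded continuous $\Phi$,
\begin{equation}\label{eqn::mart}
\E\left[(N^\eps_t-N^\eps_r)\,\Phi(\bs{X}^\eps_{r_1},\ldots,\bs{X}^\eps_{r_m})\right]=0.
\end{equation}

The integrands in $N^\eps$ are bounded uniformly in $\eps$ and vanish after $T^\eps$. So Lemma~\ref{lem::turn} and~\eqref{eqn::average} give $\bs{X}^\eps_t\to\bs{X}_t$ and $N^\eps_t\to N_t$ on $\{T\neq t\}$. By bounded convergence, \eqref{eqn::mart} holds for $(N,\bs{X})$ when none of the times is an atom of the law of $T$. By continuity of the paths it holds for all times. Thus $N$ is a martingale in the filtration of $\bs{X}$.

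Finally, take $f$ equal to $x_j$ or $x_jx_k$ on compact sets that exhaust $\LX_p$. It follows that the coordinates of $\bs{X}$, minus the integrals of the drifts in~\eqref{eqn::SDE}, are continuous local martingales on $[0,T)$ with brackets $\kappa\delta_{jk}t$. By L\'evy's characterization, $\bs{X}$ solves~\eqref{eqn::SDE} on $[0,T)$, with the Brownian motion continued independently after $T$. By Lemma~\ref{lem::common}, $T$ is the collision time.
\end{proof}

\end{document}
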